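\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf A short proof of the global rigidity of inversive distance circle packing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ge and Xu that an inversive distance circle packing metric is determined by its $\alpha$-curvature $\overline{R}$ when $\alpha\overline{R}\leq 0$, up to scaling in one Euclidean case. The case $\alpha=0$ is the Bowers--Stephenson conjecture, proved by Guo and Luo. Our proof rests on an inequality obtained by drawing one altitude of a triangle, and it treats Euclidean and hyperbolic background geometry together. It needs no description of the admissible space, no energy function and no eigenvalue argument.
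\end{abstract}

\section{Introduction}

Thurston \cite{T} studied circle packing metrics in which adjacent circles meet at prescribed angles. Bowers and Stephenson \cite{BS} allowed the circles to be disjoint, prescribing their inversive distances instead, and conjectured that such packings are rigid. For nonnegative inversive distance, the local statement is due to Guo \cite{Guo} and the global one to Luo \cite{L}, who built on the convex extension of Bobenko, Pinkall and Springborn \cite{BPS}. Starting from these results, Ge and Xu \cite{GX} proved global rigidity for a family of rescaled curvatures. Their theorem is the subject of this paper.

Let $M$ be a closed connected surface, $\mathcal{T}=\{V,E,F\}$ a triangulation of $M$, and $I:E\to[0,+\infty)$ a weight. Radii $r:V\to(0,+\infty)$ determine edge lengths through
\begin{equation}\label{length}
l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j
\quad\text{or}\quad
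\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j
\end{equation}
in Euclidean or hyperbolic background geometry respectively. Let $\Omega$ be the set of those $r$ for which every face satisfies the strict triangle inequalities. Its elements are the inversive distance circle packing metrics. For $r\in\Omega$, the curvature $K_i$ is $2\pi$ minus the sum of the inner angles at $i$. For $\alpha\in\mathbb{R}$, the $\alpha$-curvature is
\[
R_{\alpha,i}=\frac{K_i}{s_i^\alpha},\qquad
s_i=\begin{cases} r_i & \text{(Euclidean)},\\ \tanh\frac{r_i}{2} & \text{(hyperbolic)}.\end{cases}
\]

\begin{theorem}[Ge--Xu \cite{GX}]\label{main}
Let $(M,\mathcal{T},I)$ be as above, and let $\alpha\in\mathbb{R}$ and $\overline{R}:V\to\mathbb{R}$ satisfy $\alpha\overline{R}\leq0$. Suppose that $r,r'\in\Omega$ both have $\alpha$-curvature $\overline{R}$.
\begin{description}
\item[(1)] In Euclidean background geometry, $r'=\lambda r$ for some $\lambda>0$. If $\alpha\overline{R}\not\equiv0$, then $r'=r$.
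\item[(2)] In hyperbolic background geometry, $r'=r$.
\end{description}
\end{theorem}

This is Theorem 1.2 of \cite{GX}, whose further hypothesis $\alpha\chi(M)\leq0$ is not needed. The case $\alpha=2$ is Theorem 1.1 of \cite{GX}, and the case $\alpha=0$ is the theorem of Guo and Luo. The curvature flows of \cite{GX} are not considered here.

The simplest earlier proof known to us is Xu's \cite{X2}, which shortens those in \cite{Guo,L,X1}; see also \cite{X3}. It is written for $\alpha=0$, and one passes to general $\alpha$ by adding a convex term to the energy as in \cite{GX}. It has three steps, carried out separately in the two geometries.
\begin{enumerate}
\item The admissible radii of one triangle are shown to form a simply connected set with analytic boundary, by solving the triangle inequalities.
\item The Jacobian of the angles is shown to have constant rank. Its sign is then transported from a special configuration through a six-dimensional space of radii and weights, whose connectedness is deduced from the first step.
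\item The angles are integrated to a locally concave energy, which is extended by Luo's theorem on closed $1$-forms.
\end{enumerate}

We replace the second step by a direct inequality. The quadratic form of the Jacobian is a combination of three nonnegative forms, one for each edge. If one coefficient is negative, the two angles adjacent to that edge are acute. The altitude onto the edge then shows that the other two terms absorb the negative one (Lemma \ref{altitude}). The first step is not needed at all, and the third is replaced by the monotonicity of one continuous function on $[0,1]$. Only plane trigonometry and calculus are used, and no result from the papers above is assumed.

Several ingredients come from earlier work. The variation formulas of Section \ref{variation} are known \cite{CL,Guo,G2,GT,X1,ZGZLYG}, and we rederive them with the notation $d_{ij}$, $h_k$ of Glickenstein. The closest precedent for Proposition \ref{local} is his theorem that the Euclidean discrete Laplacian is semi-definite whenever all $d_{ij}$ are positive \cite[Theorem 36]{G1}. The hyperbolic convexity theorem of Glickenstein and Thomas \cite{GT} assumes in addition that all $h_k$ are positive. Extending the angles by constants is the idea of \cite{BPS,L}, and the function $f$ in Proposition \ref{global} is the derivative along a segment of the extended energy used in \cite{L,GX}. Our contribution is the altitude argument, which we have not found in the literature, and the resulting short route to the theorem.

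Section \ref{variation} computes the derivatives of the angles of a triangle. Section \ref{rigidity} proves Theorem \ref{main}. Section \ref{negative} shows that a few more lines give Xu's extension \cite{X1} to inversive distances in $(-1,+\infty)$.

\section{Variation of the inner angles}\label{variation}

To handle both geometries at once, put
\[
(S(x),C(x))=\begin{cases}(x,\,1) & \text{(Euclidean)},\\ (\sinh x,\,\cosh x) & \text{(hyperbolic)}.\end{cases}
\]
We use the coordinates $u_i=\ln s_i$. They range over $\mathbb{R}$ or $(-\infty,0)$ respectively, and $\dd r_i/\dd u_i=S(r_i)$.

Fix a nondegenerate face with vertices $1,2,3$, and let $\{i,j,k\}=\{1,2,3\}$. Write $\theta_k$ for the angle at $k$, and $l_k$, $I_k$ for the length and the weight of the opposite edge. Abbreviate
\[
S_k=S(l_k),\quad C_k=C(l_k),\quad \sigma_k=S(r_k),\quad c_k=C(r_k),\quad \gamma_k=I_k+I_iI_j.
\]
The cosine law reads
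\begin{equation}\label{cosine}
S_jS_k\cos\theta_i=\tfrac12(l_j^2+l_k^2-l_i^2)
\quad\text{or}\quad
S_jS_k\cos\theta_i=C_jC_k-C_i.
\end{equation}
By the sine law, $D=S_jS_k\sin\theta_i>0$ does not depend on $i$. Differentiating \eqref{length} gives
\begin{equation}\label{dij}
d_{ij}:=\frac{\partial l_k}{\partial u_i}=\frac{\sigma_iy_{ij}}{S_k},
\qquad\text{where } y_{ij}=\sigma_ic_j+I_kc_i\sigma_j.
\end{equation}
In particular, $I\geq0$ implies that every $d_{ij}$ is positive.

\begin{lemma}\label{jacobian}
The number
\begin{equation}\label{hk}
h_k=\frac{d_{ik}-d_{ij}\cos\theta_i}{\sin\theta_i}
\end{equation}
is unchanged when $i$ and $j$ are interchanged. Moreover,
\begin{equation}\label{derivatives}
\frac{\partial\theta_j}{\partial u_i}=\frac{h_k}{S_k},\qquad
\frac{\partial\theta_i}{\partial u_i}=-\frac{C_jh_j}{S_j}-\frac{C_kh_k}{S_k}.
\end{equation}
\end{lemma}

\begin{proof}
In both geometries,
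\[
S_k^2=y_{ij}^2+(1-I_k^2)\sigma_j^2,\qquad
S_jS_k\cos\theta_i=y_{ij}y_{ik}-\gamma_i\sigma_j\sigma_k.
\]
In the Euclidean case these are \eqref{length} and \eqref{cosine} with $y_{ij}=r_i+I_kr_j$. In the hyperbolic case they follow from
$C_k^2-y_{ij}^2=c_j^2-I_k^2\sigma_j^2$ and
$C_jC_k-y_{ij}y_{ik}=c_jc_k-I_jI_k\sigma_j\sigma_k$,
which hold because $c_i^2-\sigma_i^2=1$. Hence
\begin{align}
DS_kh_k&=\sigma_i\bigl(S_k^2\,y_{ik}-y_{ij}\,S_jS_k\cos\theta_i\bigr)\notag\\
&=\sigma_i\sigma_j\bigl((1-I_k^2)\sigma_jy_{ik}+\gamma_i\sigma_ky_{ij}\bigr)\label{h1}\\
&=\sigma_i\sigma_j\bigl((1-I_k^2)\sigma_i\sigma_jc_k+\gamma_i\sigma_i\sigma_kc_j+\gamma_j\sigma_j\sigma_kc_i\bigr).\label{h2}
\end{align}
The last expression is symmetric in $i$ and $j$.

Next, differentiate \eqref{cosine}, and then use \eqref{cosine} to simplify the coefficients:
\begin{align*}
D\,\dd\theta_i
&=S_i\,\dd l_i-(S_jC_k-C_jS_k\cos\theta_i)\,\dd l_j-(S_kC_j-C_kS_j\cos\theta_i)\,\dd l_k\\
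&=S_i\,(\dd l_i-\cos\theta_k\,\dd l_j-\cos\theta_j\,\dd l_k).
\end{align*}
The derivatives of $l_i,l_j,l_k$ with respect to $u_i$ are $0,d_{ik},d_{ij}$. So the second line, written for $\theta_j$, and the first line, written for $\theta_i$, give
\begin{align*}
D\,\frac{\partial\theta_j}{\partial u_i}&=S_j(d_{ik}-d_{ij}\cos\theta_i),\\
-D\,\frac{\partial\theta_i}{\partial u_i}&=S_jC_k(d_{ik}-d_{ij}\cos\theta_i)+S_kC_j(d_{ij}-d_{ik}\cos\theta_i).
\end{align*}
Dividing by $D=S_jS_k\sin\theta_i$ yields \eqref{derivatives}.
\end{proof}

For $l>0$, set
\[
q(l;x,y)=\frac{C(l)(x^2+y^2)-2xy}{S(l)}=\frac{(x-y)^2+(C(l)-1)(x^2+y^2)}{S(l)}\geq0.
\]
This vanishes only for $x=y$ in the Euclidean case, and only for $x=y=0$ in the hyperbolic case. For $w\in\mathbb{R}^3$, write $q_k=q(l_k;w_i,w_j)$. Then \eqref{derivatives} says that
\begin{equation}\label{Q}
Q(w):=-\sum_{m,n=1}^3\frac{\partial\theta_m}{\partial u_n}\,w_mw_n=h_1q_1+h_2q_2+h_3q_3.
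\end{equation}
We also record a direct consequence of \eqref{hk}:
\begin{equation}\label{pair}
h_k+h_j\cos\theta_i=d_{ik}\sin\theta_i.
\end{equation}

\begin{remark}
In the Euclidean case $h_k$ is the signed distance from the power center of the three circles to the edge opposite $k$ \cite{G2}. It can be negative when $I_k>1$, so the sign of $Q$ cannot be read off from \eqref{Q}.
\end{remark}

\section{Rigidity of the combinatorial curvature}\label{rigidity}

We begin with the key inequality, which involves only the triangle and not the circles.

\begin{lemma}\label{altitude}
If the angles $\theta_1$ and $\theta_2$ of a Euclidean or hyperbolic triangle are acute, then for every $w\in\mathbb{R}^3$,
\[
q_3\leq\frac{q_1}{\cos\theta_2}+\frac{q_2}{\cos\theta_1}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the length of the altitude from the vertex $3$. Its foot divides the opposite edge into a part of length $a>0$ at the vertex $1$ and a part of length $b>0$ at the vertex $2$. In the right triangle containing the vertex $1$, we have
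\[
C_2=C(a)C(H),\qquad S_2\cos\theta_1=S(a)C(H).
\]
Put $z=w_3/C(H)$. Since $z^2\leq w_3^2$,
\[
\frac{q_2}{\cos\theta_1}=\frac{C(a)(w_1^2+w_3^2)-2w_1z}{S(a)}\geq q(a;w_1,z).
\]
In the same way, $q_1/\cos\theta_2\geq q(b;w_2,z)$. Finally, comparing coefficients by means of $S(x\pm y)=S(x)C(y)\pm C(x)S(y)$, we find
\[
q(a;w_1,z)+q(b;w_2,z)-q(a+b;w_1,w_2)
=\frac{\bigl(S(a+b)z-S(b)w_1-S(a)w_2\bigr)^2}{S(a)S(b)S(a+b)}\geq0.
\]
As $a+b=l_3$, the lemma follows.
\end{proof}

Call $w\in\mathbb{R}^3$ \emph{trivial} if $w_1=w_2=w_3$ in the Euclidean case, and if $w=0$ in the hyperbolic case. If $q_1=q_2=0$, then $w$ is trivial.

\begin{proposition}\label{local}
For a nondegenerate face with $I\geq0$, we have $Q(w)\geq0$, and equality forces $w$ to be trivial.
\end{proposition}

\begin{proof}
It suffices to show that, after relabeling the vertices, $Q(w)\geq A_1q_1+A_2q_2$ with $A_1,A_2>0$.

Suppose first that $h_1,h_2,h_3\geq0$. No two of them vanish, since $h_j=h_k=0$ would give $d_{ik}=0$ by \eqref{pair}. So we may assume $h_1,h_2>0$, and the claim follows from \eqref{Q}.

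Otherwise we may assume $h_3<0$. By \eqref{hk}, $d_{12}\cos\theta_1>d_{13}>0$ and $d_{21}\cos\theta_2>d_{23}>0$, so $\theta_1$ and $\theta_2$ are acute. Now \eqref{Q}, Lemma \ref{altitude} and \eqref{pair} give
\begin{align*}
Q(w)&\geq\Bigl(h_1+\frac{h_3}{\cos\theta_2}\Bigr)q_1+\Bigl(h_2+\frac{h_3}{\cos\theta_1}\Bigr)q_2\\
&=(d_{23}\tan\theta_2)\,q_1+(d_{13}\tan\theta_1)\,q_2.\qedhere
\end{align*}
\end{proof}

We now compare two choices of radii. The segment joining them may pass through degenerate triangles, but we do not need to know where this happens.

\begin{proposition}\label{global}
Let $r,r'\in\mathbb{R}^3_{>0}$ both give nondegenerate triangles on a face with $I\geq0$. Let $u,u'$ be their coordinates, and put $w=u'-u$. Then
\[
\sum_{i=1}^3w_i\bigl(\theta_i(r)-\theta_i(r')\bigr)\geq0,
\]
and equality forces $w$ to be trivial.
\end{proposition}

\begin{proof}
Along the segment $u+tw$, $t\in[0,1]$, the lengths $l_1,l_2,l_3$ are positive real analytic functions of $t$. Let $\phi_i(t)$ be the value that \eqref{cosine} assigns to $\cos\theta_i$, whether or not it lies in $[-1,1]$. Define the continuous function
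\[
f(t)=\sum_{i=1}^3w_i\arccos\bigl(\max\{-1,\min\{1,\phi_i(t)\}\}\bigr).
\]
The sum in the statement is $f(0)-f(1)$.

The three analytic functions $l_i+l_j-l_k$ are positive at $t=0$, so they have finitely many zeros in $[0,1]$. These zeros cut $[0,1]$ into intervals of two kinds. If all three functions are positive on an interval, then $f=\sum w_i\theta_i$ there, and $f'=-Q(w)\leq0$ by Proposition \ref{local}. If $l_k>l_i+l_j$ on an interval, then $\phi_k<-1$ and $\phi_i,\phi_j>1$ there, so $f=\pi w_k$ is constant.

Thus $f$ is nonincreasing. The interval starting at $0$ is of the first kind, so $f(1)<f(0)$ unless $w$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u,u'$ be the coordinates of $r,r'$, and put $w=u'-u$. By hypothesis, $K_i(r)=\overline{R}_ie^{\alpha u_i}$ and $K_i(r')=\overline{R}_ie^{\alpha u_i'}$. Summing Proposition \ref{global} over all faces and applying the mean value theorem, we obtain
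\[
0\leq\sum_{i\in V}w_i\bigl(K_i(r')-K_i(r)\bigr)
=\sum_{i\in V}\alpha\overline{R}_i\,e^{\alpha\xi_i}w_i^2\leq0
\]
for some $\xi_i$ between $u_i$ and $u_i'$. Hence $w$ is trivial on every face, and $\alpha\overline{R}_iw_i^2=0$ at every vertex.

In the hyperbolic case this means $w=0$. In the Euclidean case $w$ is constant because $M$ is connected, so $r'=\lambda r$. If $\alpha\overline{R}_i\neq0$ for some $i$, then $w_i=0$ and $\lambda=1$.
\end{proof}

\section{Inversive distances greater than $-1$}\label{negative}

Following an observation of Zhou \cite{Z}, Xu \cite{X1} weakened the hypothesis $I\geq0$, and \cite{X2} is written in the same generality. The proof above covers this case as well.

\begin{theorem}[Xu \cite{X1}]
Theorem \ref{main} remains true for weights $I:E\to(-1,+\infty)$ such that $\gamma_1,\gamma_2,\gamma_3\geq0$ on every face.
\end{theorem}

\begin{proof}
Since $I>-1$, the lengths \eqref{length} are still positive and real analytic in the radii. Apart from this, the hypothesis $I\geq0$ was used only in the proof of Proposition \ref{local}, through the following two facts.
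\begin{description}
\item[(1)] If $h_k\leq0$, then $d_{ij}>0$ and $d_{ji}>0$.
\item[(2)] If $h_k<0$, then $d_{ik}>0$ and $d_{jk}>0$.
\end{description}
Suppose $h_k\leq0$. Then \eqref{h2} gives $1-I_k^2\leq0$, so $I_k\geq1$ and $y_{ij},y_{ji}>0$. By \eqref{dij}, this proves (1). If $h_k<0$, then \eqref{h1} further gives $(1-I_k^2)y_{ik}<0$, so $y_{ik}>0$. By symmetry $y_{jk}>0$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem{BS} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and Bely\u{\i} maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004), no. 805.

\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{GX} H. Ge, X. Xu, \emph{On a combinatorial curvature for surfaces with inversive distance circle packing metrics}, arXiv:1701.01795.

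\bibitem{G1} D. Glickenstein, \emph{Geometric triangulations and discrete Laplacians on manifolds}, arXiv:math/0508188.

\bibitem{G2} D. Glickenstein, \emph{Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds}, J. Differential Geom. 87 (2011), 201--237.

\bibitem{GT} D. Glickenstein, J. Thomas, \emph{Duality structures and discrete conformal variations of piecewise constant curvature surfaces}, arXiv:1407.7045.

\bibitem{Guo} R. Guo, \emph{Local rigidity of inversive distance circle packing}, Trans. Amer. Math. Soc. 363 (2011), 4757--4776.

\bibitem{L} F. Luo, \emph{Rigidity of polyhedral surfaces, III}, Geom. Topol. 15 (2011), 2299--2319.

\bibitem{T} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 13.

\bibitem{X1} X. Xu, \emph{Rigidity of inversive distance circle packings revisited}, arXiv:1705.02714.

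\bibitem{X2} X. Xu, \emph{A new proof of Bowers-Stephenson conjecture}, arXiv:1904.11127.

\bibitem{X3} X. Xu, \emph{Rigidity of discrete conformal structures on surfaces}, arXiv:2103.05272.

\bibitem{ZGZLYG} M. Zhang, R. Guo, W. Zeng, F. Luo, S.-T. Yau, X. Gu, \emph{The unified discrete surface Ricci flow}, Graphical Models 76 (2014), 321--339.

\bibitem{Z} Z. Zhou, \emph{Circle patterns with obtuse exterior intersection angles}, arXiv:1703.01768.

\end{thebibliography}

\end{document}
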